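\documentclass[aps,twocolumn,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont,physics}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{All Entangled States are Broadcast Nonlocal and Self-Testable\\ with Arbitrarily Inefficient Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every entangled state is known to be nonlocal in the four-party broadcast scenario, provided that the hidden devices are quantum and the honest ones are ideal. Here we relax both conditions without changing the network. For every entangled state we construct a linear Bell inequality that is violated even if each laboratory works only with an arbitrarily small probability $v$. This covers any nonzero detection efficiency and any nonzero visibility of the broadcast channels, without fair sampling. The inequality holds for all hidden devices that exceed Tsirelson's bounds by at most a given factor $K$, including all macroscopically local boxes and quantum devices that exchange a fixed number of bits. A round uses one copy of the state and $O(K^2/v^2)$ locally prepared pairs. Within quantum theory, the same experiment gives a heralded self-test of all pure and mixed multipartite states, up to local transpositions, for every $v>0$.
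\end{abstract}

\maketitle

\textit{Introduction.---} Entanglement is necessary for Bell nonlocality but not sufficient: some entangled mixed states have a local hidden-variable model for all measurements~\cite{Werner,Barrett}. Whether this gap can be closed depends on how far one changes the Bell test, and on how much one demands of the devices. Three lines of work bear on the question.

\noindent\textbf{(a) Trusted auxiliary devices.}
With trusted quantum inputs every entangled state can be detected~\cite{Buscemi}, and the resulting witnesses tolerate any loss~\cite{Branciard}. The sources of these inputs must be characterised.

\noindent\textbf{(b) Networks and broadcasting.}
Trust can be replaced by self-testing of auxiliary entangled pairs. In networks with additional independent sources, this certifies all entangled states~\cite{Bowles18} (see also~\cite{PM26}) and self-tests general states~\cite{Supic,Sarkar,Liu}. The broadcast scenario~\cite{BHC,Boghiu} has a single source, and each party distributes its system to two receivers. Sekatski and Pauwels~\cite{SP} proved that this scenario is universal: it reveals every entangled state and self-tests every multipartite state. Their proof assumes quantum hidden devices and starts from the exact maximum of a Bell test between the two receivers. They leave open how much imperfection universality can bear.

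\noindent\textbf{(c) Parallel tests.}
High-dimensional or parallel Bell tests tolerate arbitrarily low efficiency~\cite{Massar,Miklin} and limited leakage between the devices~\cite{JK}. They use states chosen for the purpose, or many copies. In routed Bell tests, parallel repetition makes the efficiency threshold of the distant device arbitrarily small when the nearby devices are ideal~\cite{CPF}.

\textit{Framework and assumptions.---} We keep the network of Ref.~\cite{SP} and use one copy of the source per round. By a \emph{laboratory} we mean a broadcast channel together with its two receivers. We strengthen the results of Ref.~\cite{SP} in three ways.

First, every entangled state remains nonlocal when each laboratory fails almost always, and no device is trusted to report a failure. Second, the hidden devices need not be quantum, or even no-signalling inside a laboratory. It is enough that their correlators exceed the quantum bounds by a bounded factor. Third, universal self-testing survives the same failures in a heralded form.

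As in Refs.~\cite{Bowles18,SP}, one receiver teleports the incoming system to the other. The new step is to hide the teleportation among $N$ pairs and to check all the other pairs in the same round. The measuring receiver does not know which pair carries the state, so it can cheat on that pair with probability only $O(K/\sqrt N)$. This bound is additive and does not depend on how often the checks are passed. It can therefore be made much smaller than the honest signal, however weak that signal is.

\textit{Honest broadcast experiment.---} All laboratories are alike, so we describe Alice's, with receivers $A_1$ and $A_2$. By embedding, we take the local dimension $d\ge4$ to be a power of two. Let $\cP$ be the set of the $d^2$ Hermitian Pauli strings. Let $\cB_0$ be the set of joint eigenbases of maximal commuting subsets of $\cP$, and let $\cB\supseteq\cB_0$ be a finite set of orthonormal bases, to be fixed below. A basis $x\in\cB$ has projectors $\Pi^{(a|x)}$, $a=1,\dots,d$. For $z=(x,\chi)$ in $Z:=\cB\times\{\pm1\}^d$ define the observable
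\begin{equation}
O(z):=\sum_a\chi(a)\,\Pi^{(a|x)} .
\end{equation}
For each $\sigma\in\cP$ fix $z_\sigma=(x_\sigma,\chi_\sigma)$ with $O(z_\sigma)=\sigma$.

In each round Alice draws $i\in\{1,\dots,N\}$ and $z_1,\dots,z_N\in Z$ uniformly, independently of the source, the devices and the other laboratory.
\begin{itemize}
\item $A_2$ receives $\bm x=(x_1,\dots,x_N)$ and returns $\bm a=(a_1,\dots,a_N)$.
\item $A_1$ receives $i$ and $\bm y=(O(z_j))_{j\ne i}$. It returns signs $\bm b=(b_j)_{j\neq i}$ and a string $s\in\cP$.
\end{itemize}
The round \emph{passes} if $b_j=\chi_j(a_j)$ for all $j\neq i$. Each check is a Kochen--Specker agreement test in the style of Ref.~\cite{HR}.

The ideal channel routes the incoming system to $A_1$ and distributes $N$ maximally entangled states $\Phi$ of local dimension $d$ between $A_1$ and $A_2$. Receiver $A_2$ measures its $j$th system in the basis $x_j$. Receiver $A_1$ measures $y_j^\top$ on its $j$th system for $j\ne i$. On the incoming system and its $i$th system it performs the Bell measurement $\{(s\otimes\id)\Phi(s\otimes\id)\}_s$.

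The statistics of a laboratory form a two-party box $p$. From it we define
\begin{equation}
q_s(a|x):=\Pr[\,\text{pass},\,s,\,a_i=a\,|\,x_i=x\,].
\end{equation}
These probabilities are not conditioned on passing. For any array $q(a|x)$ put
\begin{equation}
F_q(z):=\sum_a\chi(a)q(a|x),\quad T(q):=\frac1d\sum_{\sigma\in\cP}F_q(z_\sigma)\,\sigma .
\end{equation}
Thus $T$ is Pauli tomography. Undoing the teleportation corrections gives the matrix
\begin{equation}\label{eq:L}
L(p):=\sum_{s\in\cP}s\,T(q_s)\,s ,
\end{equation}
which is linear in $p$. It is the expectation of
\begin{equation}\label{eq:Lhat}
\hat L=\frac{|\cB|}{d}\,1_{\rm pass}\sum_{\sigma:\,x_\sigma=x_i}\chi_\sigma(a_i)\,s\sigma s .
\end{equation}
The sum has at most $d$ terms, so $\|\hat L\|\le|\cB|\,1_{\rm pass}$. On input $\varrho$ the ideal laboratory always passes and has $q_s(a|x)=d^{-2}\tr[s\varrho s\,\Pi^{(a|x)}]$. Hence $L(p_{\rm id}(\varrho))=\varrho$.

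We say that a laboratory \emph{works with probability} $v$ if its box on input $\varrho$ is
\begin{equation}\label{eq:noise}
p(\varrho)=v\,p_{\rm id}(\varrho)+(1-v)\,p_{\rm fail}(\varrho).
\end{equation}
Here $p_{\rm fail}$ is any quantum implementation whose box is Bell local between $A_1$ and $A_2$ for every $\varrho$. Different laboratories fail independently. A silent detector is assigned a default outcome, so no round is discarded.

For example, let each receiver have efficiency $\eta$, and let the channel be replaced by white noise with probability $1-v_0$. Then Eq.~\eqref{eq:noise} holds with $v=\eta^2v_0$. It also covers dark counts and any fault that leaves $A_1$ and $A_2$ in a separable state.

\textit{A priori model of the setup.---} Call a conditional distribution $p(\alpha,\beta|\xi,\zeta)$ \emph{$K$-bounded} if there are real vectors $u_{\xi,f}$ and $w_{\zeta,g}$ of norm at most one such that
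\begin{equation}\label{eq:K}
\sum_{\alpha,\beta}f(\alpha)g(\beta)\,p(\alpha,\beta|\xi,\zeta)=K\langle u_{\xi,f},w_{\zeta,g}\rangle
\end{equation}
for all settings and all functions $f,g$ with values in $[-1,1]$. By Tsirelson's theorem~\cite{Tsirelson}, this says that the correlators exceed the quantum ones by at most a factor $K$. It is the factorisation-norm condition of communication complexity~\cite{LS,DKLR}.

Quantum boxes are $1$-bounded. So are all macroscopically local boxes~\cite{NW}. Their probabilities are inner products of vectors that, within each setting, are orthogonal with squared norms summing to one. Summing these vectors with weights $f$ or $g$ gives Eq.~\eqref{eq:K}.

Entangled devices that exchange $m$ bits are $2^m$-bounded. Indeed, their box is a sum over $2^m$ transcripts, and each term arises from local subnormalised POVMs. The same holds for entangled devices assisted by $m$ Popescu--Rohrlich boxes, which $m$ bits can simulate.

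A four-party behaviour is \emph{$K$-broadcast-local} if
\begin{equation}\label{eq:local}
P=\int\!\mu(\mathrm d\lambda)\;p^A_\lambda\otimes p^B_\lambda ,
\end{equation}
with all $p^A_\lambda$ and $p^B_\lambda$ $K$-bounded. The quantum models with a separable source, which are those excluded in Ref.~\cite{SP}, have this form with $K=1$.

\textit{Testing the inner links.---} Equip $Z$ with the uniform measure. Let $Q$ be the orthogonal projection that averages a function on $Z$ over all $z$ with the same $O(z)$. The identity $QF_q=F_q$ expresses noncontextuality: the expectation of an observable does not depend on the basis used to measure it. The hidden teleportation enforces it approximately.

\begin{lemma}\label{lem:nc}
For every $K$-bounded box and every $s$,
\begin{equation}
\|(1-Q)F_{q_s}\|_{L^2(Z)}\le K\sqrt{2/N}.
\end{equation}
\end{lemma}

\begin{proof}
Consider Hilbert-space-valued functions on $Z^N$. Let $Q_j$ be $Q$ acting on coordinate $j$, and set
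\begin{equation}
Q_{-i}:=\prod_{j\neq i}Q_j,\qquad R_i:=(1-Q_i)Q_{-i}.
\end{equation}
The $R_i$ are mutually orthogonal projections. Let $U$ be a uniform subset of $\{1,\dots,N\}\setminus\{i\}$, and $V$ a uniform subset of $\{1,\dots,N\}$. For any family of functions with $\|u_V(\bm z)\|\le1$,
\begin{equation}\label{eq:orth}
\E_{i,U}\|R_iu_{U\cup i}\|^2\le\frac2N\,\E_V\sum_i\|R_iu_V\|^2\le\frac2N .
\end{equation}
The same bound holds with $u_U$ in place of $u_{U\cup i}$.

Now use Eq.~\eqref{eq:K}. Let $u_V(\bm z)$ be the vector of $A_2$ for the setting $\bm x$ and the function $\prod_{j\in V}\chi_j(a_j)$. Let $w_{i,U}(\bm y)$ be the vector of $A_1$ for the setting $(i,\bm y)$ and the function $\prod_{j\in U}b_j$ times the indicator of $s$. Since
\begin{equation}\label{eq:pass}
1_{\rm pass}=\prod_{j\neq i}\frac{1+b_j\chi_j(a_j)}2=\E_U\prod_{j\in U}b_j\chi_j(a_j),
\end{equation}
we have
\begin{equation}
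F_{q_s}(z)=K\,\E\big[\langle w_{i,U}(\bm y),u_{U\cup i}(\bm z)\rangle\,\big|\,z_i=z\big].
\end{equation}
The first vector depends on $\bm z$ only through $\bm y$, so $u_{U\cup i}$ may be replaced by $Q_{-i}u_{U\cup i}$. Applying $1-Q$ to the variable $z$ turns this into $R_iu_{U\cup i}$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:orth} complete the proof.
\end{proof}

That a random coordinate has little influence is a familiar idea in parallel repetition~\cite{FK}. What matters here is that the bound allows $A_1$ to know $i$.

The arrays $q_s$ are also nonnegative, and Gleason's theorem turns nonnegativity and noncontextuality into a quantum state. We need a finite and stable form of it, proved in App.~\ref{app:gleason}.

\begin{lemma}\label{lem:gleason}
For every $\epsilon>0$ there are a finite set $\cB\supseteq\cB_0$ and a constant $C_1$ such that all $q\geq0$ satisfy
\begin{equation}
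T(q)+\big(\epsilon\tr T(q)+C_1\|(1-Q)F_q\|_{L^2(Z)}\big)\id\succeq0 .
\end{equation}
\end{lemma}

Define $\Theta(X):=X+\epsilon\tr[X]\id$ and $\delta:=d^2C_1K\sqrt{2/N}$. Apply both lemmas to each $q_s$, conjugate by $s$ and sum. For every $K$-bounded box this gives
\begin{equation}\label{eq:KEY}
D(p):=\Theta(L(p))+\delta\id\succeq0 .
\end{equation}
Thus one fixed linear map sends every admissible box, quantum or not, to a positive operator.

\textit{Universal entanglement detection.---} We can now state the main result.

\begin{theorem}\label{thm:1}
Let $\rho_{AB}$ be a finite-dimensional entangled state. There are a set $\cB$ and constants $C,c>0$, depending only on $\rho_{AB}$, with the following property. For all $K\ge1$, $v\in(0,1]$ and $N\ge CK^2/v^2$, there is a linear Bell functional $I$, the expectation of a score in $[-C,C]$, such that
\begin{enumerate}
\item[(i)] $I(P)\ge0$ for every $K$-broadcast-local $P$;
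\item[(ii)] $I(P)\le-cv^2$ in the honest experiment on $\rho_{AB}$, whenever the laboratories work with probabilities $v_A,v_B\ge v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take an entanglement witness $W$ for $\rho_{AB}$~\cite{Horodecki}. Thus $\tr[W\rho_{AB}]<0$, while $\tr[W(X\otimes Y)]\ge0$ for all $X,Y\succeq0$. Choose $\epsilon>0$ so small that
\begin{equation}
w:=-\tr\big[W(\Theta\otimes\Theta)(\rho_{AB})\big]>0 ,
\end{equation}
and take $\cB$ and $C_1$ from Lemma~\ref{lem:gleason}. With $\hat D:=\Theta(\hat L)+\delta\id$, define
\begin{equation}
I(P):=\E\,\tr\big[W(\hat D_A\otimes\hat D_B)\big].
\end{equation}
For $C$ large we have $\delta\le1$, and the score is then bounded independently of $K$, $v$ and $N$.

On a product of $K$-bounded boxes, $I$ equals $\tr[W(D(p^A)\otimes D(p^B))]$. This is nonnegative by Eq.~\eqref{eq:KEY}, and averaging over $\lambda$ proves (i).

For (ii) we first bound the failing branch. No deterministic strategy passes a single check with certainty. Otherwise the answers of $A_1$ would be multiplicative on commuting signed Pauli strings and would assign $-1$ to $-\id$, which the Mermin--Peres square forbids~\cite{Mermin}. The classical value of one check is therefore below one.

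Raz's theorem~\cite{Raz} states that $m$ parallel repetitions of such a finite game have classical value at most $r^m$, for some $r<1$. So a Bell-local box passes with probability at most $r^{N-1}$, and Eq.~\eqref{eq:Lhat} gives
\begin{equation}\label{eq:fail}
\|L(p_{\rm fail}(\varrho))\|\le|\cB|\,r^{N-1}
\end{equation}
for every state $\varrho$.

The linear map $\varrho\mapsto D(p(\varrho))$ of Alice's laboratory is therefore $v_A\Theta+\mathcal R_A$, where $\mathcal R_A$ has norm $O(\delta+r^N)=O(K/\sqrt N)$. The same holds for Bob. With $\kappa:=K/(v\sqrt N)\le C^{-1/2}$ we obtain
\begin{equation}
I(P)=v_Av_B\big[-w+O(\kappa+\kappa^2)\big],
\end{equation}
where the implied constant depends only on $\rho_{AB}$. For $C$ large this is at most $-wv^2/2$.
\end{proof}

The case $K=v=1$ contains the nonlocality theorem of Ref.~\cite{SP}. With detectors of efficiency $\eta$, it suffices to take $N=O(K^2/\eta^4)$.

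Because the score is bounded, the violation also survives any further perturbation of total variation distance below $cv^2/(2C)$. By Hoeffding's inequality, $O(v^{-4})$ independent rounds reveal it at a fixed confidence level. The same proof applies to any multipartite state that is not fully separable.

\textit{Universal self-testing.---} We now assume quantum theory and let a source feed $n$ laboratories. A quantum model consists of a source state, local channels and POVMs, on arbitrary separable Hilbert spaces. Its behaviour $P$ determines the matrix $L^{\otimes n}(P):=\E[\hat L_1\otimes\dots\otimes\hat L_n]$.

A \emph{local extraction filter} is a completely positive, trace-nonincreasing map from the input of one laboratory to $\mathbb C^d$ and a classical flag $k\in\{0,1\}$. Applying one filter per laboratory to the source gives a subnormalised state $\sum_{\bm k}\varrho^{(\bm k)}\otimes\ketbra{\bm k}$. We write $\top_{\!\bm k}$ for transposition of the systems with $k_\ell=1$.

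\begin{theorem}\label{thm:2}
Fix $n$, $d$ and $\cB\supseteq\cB_0$. There is a sequence $\epsilon_N\to0$ such that every quantum model admits local extraction filters with
\begin{equation}\label{eq:ST}
\Big\|\sum_{\bm k}(\varrho^{(\bm k)})^{\top_{\!\bm k}}-L^{\otimes n}(P)\Big\|_1\le\epsilon_N .
\end{equation}
\end{theorem}

The proof is in App.~\ref{app:ST}. The theorem makes no hypothesis on $P$, so it also applies to statistics that are far from ideal.

Let the honest source be any $n$-partite state $\rho$, and let each laboratory work with probability $v$. By Eq.~\eqref{eq:fail}, $L^{\otimes n}(P)=v^n\rho+O(r^N)$. Hence, in every quantum model of these statistics, the filters succeed with probability $v^n+o(1)$. Conditioned on success, the extracted operators $\bar\varrho^{(\bm k)}$ obey
\begin{equation}\label{eq:ST2}
\Big\|\sum_{\bm k}(\bar\varrho^{(\bm k)})^{\top_{\!\bm k}}-\rho\Big\|_1\le e_N,
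\end{equation}
where $e_N\to0$ for each fixed $v>0$. This is the certificate of Ref.~\cite{SP} in heralded form. Heralding cannot be dropped in general. If a failing laboratory ignores its input, the same statistics arise from a source that delivers the whole state only with probability $v^n$.

For a pure, genuinely multipartite entangled target $\psi$, the refinement of Refs.~\cite{Supic,SP} persists. Let $\nu<1$ be the largest squared Schmidt coefficient of $\psi$ over all bipartitions, so that $\psi^{\top_{\!\bm k}}\preceq\nu\id$ for $\bm k\ne\bm0,\bm1$. Let $u$ be the total weight of these flags, and put
\begin{equation}
f:=\bra\psi\bar\varrho^{(\bm0)}+(\bar\varrho^{(\bm1)})^\top\ket\psi\le1-u .
\end{equation}
Eq.~\eqref{eq:ST2} gives $f+\nu u\ge1-e_N$. It follows that $u\le e_N/(1-\nu)$ and $f\ge1-e_N/(1-\nu)$. Only a global transposition remains undetermined.

\textit{Discussion.---} The universality of the four-party broadcast scenario has no threshold in detection efficiency or in visibility. For entanglement detection it also does not rest on quantum theory, since any fixed bound on the excess over Tsirelson's correlators suffices. In particular, the two receivers of a laboratory need not be perfectly isolated from each other.

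The results have limits. As in Refs.~\cite{Massar,Miklin}, efficiency refers to a receiver as a whole, for instance the detection of one high-dimensional carrier. Independent errors at a fixed rate on each of the $N$ pairs would make $v$ exponentially small in $N$, and they would have to be corrected before the measurement. The number of settings is exponential in $N$. The dependence on $K$ and $v$ in Theorem~\ref{thm:1} is explicit, but $\cB$ and $C$ come from a compactness argument, and we give no rate for $\epsilon_N$. Finally, $K$ must be fixed before the test is chosen, so we make no claim about unrestricted no-signalling boxes.

Natural next steps are an explicit choice of $\cB$ and the optimal growth of $N$ with $1/v$. It would also be useful to find small instances that lower the efficiency needed for particular states, such as two-qubit Werner states.

\onecolumngrid
\appendix

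\section{A finite and stable form of Gleason's theorem}\label{app:gleason}

Here we prove Lemma~\ref{lem:gleason}. Gleason's theorem~\cite{Gleason} states that for $d\geq3$, a nonnegative function on rank-one projectors that sums to one on every orthonormal basis has the form $f(\Pi)=\tr[\tau\Pi]$, with $\tau$ a density matrix. The passage to finitely many bases by compactness follows Ref.~\cite{HP}.

Consider all functions $f$ from rank-one projectors to $[0,1]$. They form a compact space in the product topology. Put $q_f(a|x):=f(\Pi^{(a|x)})$, and note that $T(q_f)$ depends on finitely many values of $f$. For each finite $\cB\supseteq\cB_0$, the set
\begin{equation}
\mathcal S_\cB:=\Big\{f:\ \sum_aq_f(a|x)=1\ \text{ for all }x\in\cB,\quad\lambda_{\min}(T(q_f))\le-\epsilon\Big\}
\end{equation}
is closed, and $\mathcal S_\cB\cap\mathcal S_{\cB'}=\mathcal S_{\cB\cup\cB'}$. A function in all these sets would have $T(q_f)=\tau\succeq0$ by Gleason's theorem, which is impossible. By compactness some $\mathcal S_\cB$ is empty. Fix this $\cB$.

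Let $\mathcal K$ be the polyhedral cone of arrays $q\ge0$ with $QF_q=F_q$, and let $q\in\mathcal K$. Write $\bm 1$ for the constant sign function. Since $O(x,\bm 1)=\id$, the number $t:=\sum_aq(a|x)=F_q(x,\bm1)$ is independent of $x$ and equals $\tr T(q)$.

Let $\chi_a$ be $+1$ at $a$ and $-1$ elsewhere. Then $O(x,\chi_a)=2\Pi^{(a|x)}-\id$ and $q(a|x)=[t+F_q(x,\chi_a)]/2$. So $q(a|x)$ depends only on the projector $\Pi^{(a|x)}$. If $t=0$ then $q=0$. Otherwise $q/t=q_f$ for some $f$, and $f\notin\mathcal S_\cB$. In both cases
\begin{equation}\label{eq:exact}
T(q)+\epsilon\tr[T(q)]\,\id\succeq0 .
\end{equation}

Hoffman's theorem~\cite{Hoffman} states that the distance from a point to a nonempty polyhedron is at most a constant times the violation of the defining linear constraints. Hence every $q\ge0$ lies within a constant times $\|(1-Q)F_q\|_{L^2(Z)}$ of a point of $\mathcal K$. The left side of Eq.~\eqref{eq:exact} is linear in $q$, and the lemma follows. \hfill$\square$

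\section{Heralded self-testing of all states}\label{app:ST}

Here we prove Theorem~\ref{thm:2}. We use the state-weighted Hilbert--Schmidt norm, as in the analysis of projection games~\cite{DSV,Culf}, and a lifting argument of the kind used in Ref.~\cite{MPS}. Implied constants depend only on $d$ and $\cB$.

Fix one laboratory. Purify its input as $\ket\Psi_{AE}$, where $E$ includes the inputs of the other laboratories. Dilate its channel to an isometry $V_A:A\to A_1A_2$, absorbing the environment in $A_1$. Let ${\tt A}_1^{(\bm b,s|i,\bm y)}$ and ${\tt A}_2^{(\bm a|\bm x)}$ be the POVMs. For $t=(i,\bm y,\bm b)$ define operators on $A_2$ by
\begin{equation}
G_t^{(a|x)}:=\E\Big[\sum_{\bm a:\,a_i=a}1_{\rm pass}\,{\tt A}_2^{(\bm a|\bm x)}\,\Big|\,i,\bm y,\ x_i=x\Big],\qquad G_t(z):=\sum_a\chi(a)\,G_t^{(a|x)} .
\end{equation}
They satisfy $G_t^{(a|x)}\succeq0$ and $\sum_aG_t^{(a|x)}\preceq\id$. Abbreviate $\Sigma_t:=\E_{i,\bm y}\sum_{\bm b}$, and define signs by $s\sigma s={\rm sg}(s,\sigma)\,\sigma$. The map $\cL$ that sends an input state to $L(p)$ has the adjoint
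\begin{equation}\label{eq:adj}
\cL^\dagger(\sigma)=V_A^\dagger\Big[\Sigma_t\sum_s{\rm sg}(s,\sigma)\,{\tt A}_1^{(\bm b,s|i,\bm y)}\otimes G_t(z_\sigma)\Big]V_A .
\end{equation}
We will approximate $\cL$ by $\cE_0+\top\circ\cE_1$, with $\cE_0$ and $\cE_1$ completely positive.

Let $\omega$ be the reduced state of $V_A\ket\Psi$ on $A_2$. Write $\tilde X:=\omega^{1/4}X\omega^{1/4}$ and $\tn{X}^2:=\Sigma_t\|X_t\|_2^2$.

\medskip
\noindent\textbf{Step 1: noncontextuality and orthogonality.}
Set
\begin{equation}
u_V(\bm z):=\omega^{1/4}\Big[\sum_{\bm a}\prod_{j\in V}\chi_j(a_j)\,{\tt A}_2^{(\bm a|\bm x)}\Big]\omega^{1/4}.
\end{equation}
H\"older's inequality gives $\|u_V(\bm z)\|_2\le1$. By Eq.~\eqref{eq:pass},
\begin{equation}
\tilde G_t(z)=\E_U\Big[\prod_{j\in U}b_j\;(Q_{-i}u_{U\cup i})(\bm y,z)\Big],
\end{equation}
where $z$ occupies coordinate $i$. Parseval's identity in $\bm b$ reads $\sum_{\bm b}\|\E_U\prod_{j\in U}b_j\,X_U\|_2^2=\E_U\|X_U\|_2^2$. Together with Eq.~\eqref{eq:orth} it gives
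\begin{equation}\label{eq:B1}
\tn{\tilde G(z)}\le1,\qquad\E_z\tn{((1-Q)\tilde G)(z)}^2\le2/N .
\end{equation}

For $z=(x,\bm1)$ the same formula holds with $u_U$ in place of $u_{U\cup i}$. Put $h(V):=\|Q^{\otimes N}u_V\|^2\in[0,1]$. We have the orthogonal decomposition $Q_{-i}=Q^{\otimes N}+R_i$, so Eq.~\eqref{eq:orth} yields
\begin{align}
\E_x\,\Sigma_t\sum_{a\neq a'}\tr\big[\tilde G_t^{(a|x)}\tilde G_t^{(a'|x)}\big]
&=\E_{x,\chi}\big[\tn{\tilde G(x,\bm1)}^2-\tn{\tilde G(x,\chi)}^2\big]
=\E_{i,U}\big[\|Q_{-i}u_U\|^2-\|Q_{-i}u_{U\cup i}\|^2\big]\nonumber\\
&\le\E_{i,U}\big[h(U)-h(U\cup i)\big]+\frac2N
=\frac2N\,\E_V\big[(N-2|V|)\,h(V)\big]+\frac2N\le\frac4{\sqrt N}.\label{eq:B2}
\end{align}
The last step uses $\E_V(N-2|V|)^2=N$. Every term on the left is nonnegative.

\medskip
\noindent\textbf{Step 2: rounding to projectors.}
Let $X,Y\succeq0$ be Hilbert--Schmidt operators. Put $S=X+Y$ and $M=X-Y$, and let $\hat\Pi$ be the spectral projector of $M$ on $(0,\infty)$. Since $S\succeq\pm M$, we have $\tr[S|M|]\ge\|M\|_2^2$. Therefore
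\begin{equation}
4\|\hat\Pi S-X\|_2^2=\|(2\hat\Pi-\id)S-M\|_2^2=\|S\|_2^2+\|M\|_2^2-2\tr[S|M|]\le\|S\|_2^2-\|M\|_2^2=4\tr[XY].
\end{equation}
Apply this to $X=\tilde G_t^{(a|x)}$ and $Y=\sum_{a'\ne a}\tilde G_t^{(a'|x)}$, obtaining projectors $\hat\Pi_t^{(a|x)}$. Set $S_t:=\tilde G_t(z_\id)$ and
\begin{equation}
\Delta_t:=\sum_{x,a}\big\|\hat\Pi_t^{(a|x)}S_t-\tilde G_t^{(a|x)}\big\|_2+\sum_{z,z':\,O(z)=O(z')}\big\|\tilde G_t(z)-\tilde G_t(z')\big\|_2 .
\end{equation}
The set $Z$ is finite and $O(x,\bm1)=O(z_\id)$. So Eqs.~\eqref{eq:B1} and \eqref{eq:B2} imply
\begin{equation}\label{eq:B3}
\tn{S}\le1,\qquad\Sigma_t\,\Delta_t^2=O(N^{-1/2}).
\end{equation}

\medskip
\noindent\textbf{Step 3: the exact relations.}
Let $\cC$ be the universal unital $C^*$-algebra generated by projections $e^{(a|x)}$, and put $e(z):=\sum_a\chi(a)e^{(a|x)}$. Let $J$ be the closed ideal generated by the \emph{relations} $e(z_\id)-1$ and $e(z)-e(z')$ for $O(z)=O(z')$.

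In $\cC/J$ the projections of each basis sum to one and are therefore orthogonal. Thus $\pi(O(z)):=e(z)+J$ is a well-defined Hermitian unitary. It satisfies $\pi(-O)=-\pi(O)$, and $\pi$ is multiplicative on observables that are diagonal in a common basis of $\cB$. In particular it is multiplicative on commuting signed Pauli strings.

Let $\sigma,\sigma'\in\cP$ anticommute. As $d\ge4$, there are anticommuting $\tau,\tau'\in\cP$ that commute with both. In the identity $(\sigma\tau)(\sigma'\tau')=-(\sigma'\tau)(\sigma\tau')$ the two brackets on each side commute, so
\begin{equation}
\pi(\sigma)\pi(\tau)\pi(\sigma')\pi(\tau')=-\pi(\sigma')\pi(\tau)\pi(\sigma)\pi(\tau').
\end{equation}
Cancelling $\pi(\tau)\pi(\tau')$ shows that $\pi(\sigma)$ and $\pi(\sigma')$ anticommute. Hence the linear extension of $\pi$ from $\cP$ to the matrix algebra $M_d$ preserves adjoints and anticommutators. It is a unital Jordan $*$-homomorphism, and its image generates a finite-dimensional algebra.

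By Theorem 3.3 of Ref.~\cite{Stormer}, a Jordan $*$-homomorphism is the sum of a $*$-homomorphism and a $*$-antihomomorphism, cut out by orthogonal central projections of the von Neumann algebra generated by its image. So $\pi(H)=\pi_0(H)+\pi_1(H^\top)$, where $(H,H')\mapsto\pi_0(H)+\pi_1(H')$ is a $*$-homomorphism $M_d\oplus M_d\to\cC/J$.

The Choi--Effros theorem~\cite{CE} states that a completely positive contraction from a separable nuclear $C^*$-algebra into a quotient has a completely positive contractive lift. We obtain completely positive maps $\Lambda_0,\Lambda_1:M_d\to\cC$ such that
\begin{equation}
\Lambda(H):=\Lambda_0(H)+\Lambda_1(H^\top)\quad\text{satisfies}\quad\Lambda(\id)\preceq1,\qquad\Lambda(\sigma)-e(z_\sigma)\in J\quad(\sigma\in\cP).
\end{equation}
These maps do not depend on $N$ or on the quantum model.

\medskip
\noindent\textbf{Step 4: the approximate relations.}
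Represent $\cC$ by $e^{(a|x)}\mapsto\hat\Pi_t^{(a|x)}$, and let $\Lambda_t$ be $\Lambda$ composed with this representation. By the definition of $\Delta_t$, each generator has $\|[\hat\Pi_t^{(a|x)},S_t]\|_2\le2\Delta_t$, and each relation $g$ has $\|gS_t\|_2\le3\Delta_t$. For words $m,m'$ in the generators it follows that
\begin{equation}
\|mgm'S_t\|_2\le\|gS_t\|_2+\|g\|\,\|[m',S_t]\|_2\le\big(3+2\|g\|\,{\rm length}(m')\big)\Delta_t .
\end{equation}
Fix $\gamma>0$. In the norm of $\cC$, each $\Lambda(\sigma)-e(z_\sigma)$ is within $\gamma$ of a finite linear combination of elements $mgm'$. Hence there is a constant $C_\gamma$, independent of $N$ and of the model, with
\begin{equation}\label{eq:B4}
\|\Lambda_t(\sigma)S_t-\tilde G_t(z_\sigma)\|_2\le\gamma\|S_t\|_2+C_\gamma\Delta_t .
\end{equation}

For Hermitian $X$ and $S\succeq0$ one has $\|S^{1/2}XS^{1/2}-\frac12(XS+SX)\|_2\le\frac12\|[X,S]\|_2$. This follows in an eigenbasis of $S$ from $(\sqrt\alpha-\sqrt\beta)^2\le|\alpha-\beta|$. Combining it with Eq.~\eqref{eq:B4} and its adjoint gives
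\begin{equation}\label{eq:B5}
\big\|S_t^{1/2}\Lambda_t(\sigma)S_t^{1/2}-\tilde G_t(z_\sigma)\big\|_2\le2\gamma\|S_t\|_2+2C_\gamma\Delta_t .
\end{equation}

\medskip
\noindent\textbf{Step 5: the filter.}
Take the polar decomposition $G_t(z_\id)^{1/2}\omega^{1/4}=Y_tS_t^{1/2}$ and define
\begin{equation}
G'_t(H):=G_t(z_\id)^{1/2}\,Y_t\Lambda_t(H)Y_t^\dagger\,G_t(z_\id)^{1/2},\qquad
\cL'^{\dagger}(H):=V_A^\dagger\Big[\Sigma_t\sum_s{\tt A}_1^{(\bm b,s|i,\bm y)}\otimes G'_t(sHs)\Big]V_A .
\end{equation}
Then $G'_t(\id)\preceq\id$, and so $\cL'^\dagger(\id)\preceq\id$. Since $(sHs)^\top=sH^\top s$, the splitting of $\Lambda$ gives $\cL'=\cE_0+\top\circ\cE_1$. Here $\cE_0$ and $\cE_1$ are completely positive and their sum is trace-nonincreasing. The extraction filter is $\sum_k\cE_k\otimes\ketbra k$.

Moreover $\tilde G'_t(H)=S_t^{1/2}\Lambda_t(H)S_t^{1/2}$. By Eqs.~\eqref{eq:B3} and \eqref{eq:B5},
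\begin{equation}\label{eq:B6}
\tn{\tilde G(z_\sigma)-\tilde G'(\sigma)}\le\theta:=2\gamma+O(C_\gamma N^{-1/4}).
\end{equation}

\medskip
\noindent\textbf{Step 6: the error.}
Let $H$ be a Hermitian contraction on $E$. On $A_1E$ define
\begin{equation}
H_t:=\sum_s{\rm sg}(s,\sigma)\,{\tt A}_1^{(\bm b,s|i,\bm y)}\otimes H,\qquad M_t:=\sum_s{\tt A}_1^{(\bm b,s|i,\bm y)}\otimes\id .
\end{equation}
They satisfy $-M_t\preceq H_t\preceq M_t$ and $\sum_{\bm b}M_t=\id$.

Use the Schmidt decomposition of $V_A\ket\Psi$ across $A_1E|A_2$. For an operator $X$ on $A_1E$, let $X^\circ$ be its compression to the Schmidt vectors, transposed in that basis, regarded as an operator on $A_2$ and multiplied on both sides by $\omega^{1/4}$. The map $X\mapsto X^\circ$ is positive, $\id^\circ=\omega^{1/2}$, and the expectation of $X\otimes G$ equals $\tr[X^\circ\tilde G]$.

From $\tr[(M_t^\circ-H_t^\circ)(M_t^\circ+H_t^\circ)]\ge0$ and $M_t^\circ\succeq0$ we get
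\begin{equation}
\sum_{\bm b}\|H_t^\circ\|_2^2\le\sum_{\bm b}\|M_t^\circ\|_2^2\le\Big\|\sum_{\bm b}M_t^\circ\Big\|_2^2=1 .
\end{equation}
Eqs.~\eqref{eq:adj} and \eqref{eq:B6} and the Cauchy--Schwarz inequality now give
\begin{equation}
\big|\bra\Psi(\cL^\dagger-\cL'^\dagger)(\sigma)\otimes H\ket\Psi\big|=\Big|\Sigma_t\tr\big[H_t^\circ\big(\tilde G_t(z_\sigma)-\tilde G'_t(\sigma)\big)\big]\Big|\le\theta .
\end{equation}
Maximising over $H$ and expanding the output in the Pauli basis, we conclude that
\begin{equation}
\big\|\big((\cL-\cL')\otimes{\rm id}_E\big)(\Psi)\big\|_1\le d^2\theta .
\end{equation}

Finally, $\cL^\dagger(\sigma)$ and $\cL'^\dagger(\sigma)$ are contractions, so the same expansion bounds the diamond norms of $\cL$ and $\cL'$ by $d^2$. Replace $\cL$ by $\cL'$ in one laboratory after another. In each difference term, apply $\cL-\cL'$ to the source first and the maps of the other laboratories afterwards. The total error is at most $nd^{2n}\theta$.

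Applied to the source, the product of the maps $\cL$ gives $L^{\otimes n}(P)$, and the product of the maps $\cL'$ gives $\sum_{\bm k}(\varrho^{(\bm k)})^{\top_{\!\bm k}}$. This proves Eq.~\eqref{eq:ST} with
\begin{equation}
\epsilon_N=nd^{2n}\inf_{\gamma>0}\big[2\gamma+O(C_\gamma N^{-1/4})\big],
\end{equation}
which tends to zero as $N\to\infty$. \hfill$\square$

\end{document}
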